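\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\BD}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Ginzburg-Rallis models]{Uniqueness of archimedean Ginzburg-Rallis
models: a short proof}
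\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Sun and Zhu that archimedean
Ginzburg-Rallis models are unique. The main point is that the relevant
eigendistributions are determined by their restrictions to the open Bruhat
cell. We prove this by differentiating a few $2\times2$ minors which vanish
on the support.
\end{abstract}

\maketitle

\section{Introduction and main results}

Ginzburg and Rallis \cite{GR} conjectured that the central value of the
exterior cube L-function of $\GL_6$ is detected by certain periods on $\GL_6$
and its quaternionic inner forms. The first local question raised by their
conjecture is whether the corresponding invariant functionals are unique. Over
$p$-adic fields this was proved by Nien \cite{Ni} for the non-split form and
by Jiang, Li and Xi \cite{JLX} for the split form. Over archimedean fields it
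was proved by Jiang, Sun and Zhu \cite{JSZ}. The purpose of this paper is to
give a simpler proof of the archimedean theorem.

Let $\K$ be $\R$ or $\C$. Let $\psi$ be a nontrivial unitary character of
$\K$, and $\chi$ any character of $\K^\times$. Let $\BD$ be a quaternion
algebra over $\K$, with reduced trace $\tr$, reduced norm $\det$ and
conjugation $\bar a=\tr(a)-a$. Put $G=\GL_3(\BD)$. Denote by $S$ the subgroup
of all elements
\[
 s=\begin{bmatrix}1&b&d\\0&1&c\\0&0&1\end{bmatrix}
   \begin{bmatrix}a&0&0\\0&a&0\\0&0&a\end{bmatrix},
 \qquad\text{and put}\quad \chi_S(s)=\chi(\det a)\,\psi(\tr(b+c)).
\]
Write $N$ for the unipotent radical of $S$, defined by $a=1$.

\begin{thm}[\cite{JSZ}]\label{A}
For every irreducible Casselman-Wallach representation $V$ of $G$, one has
\[
 \dim\Hom_S(V,\C_{\chi_S})\le 1.
\]
\end{thm}

Casselman-Wallach representations are those of the class $\mathcal{FH}$ in
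\cite{JSZ}, and homomorphisms are continuous.

We introduce some notation. Write $\dagger$ for the conjugate transpose of a
complex matrix. Realize $\BD$ inside $\gl_2(\C)$ as $\gl_2(\R)$, $\gl_2(\C)$
or $\BH=\{a\mid a^\dagger=\bar a\}$, so that $G\subset\GL_6(\C)$. For
$x=(x_{ij})_{1\le i,j\le3}\in G$, let $x^\tau=(\bar x_{ji})$. Let $\Delta$ be
the Casimir operator of $G$ for the form $\operatorname{Re}\tr(XY)$ on its Lie
algebra. By the Gelfand-Kazhdan criterion, Theorem \ref{A} follows from the
next result.

\begin{thm}\label{B}
Let $f$ be a generalized function on $G$ which is an eigenvector of $\Delta$.
Assume that
\begin{equation}\label{equiv}
 f(sx)=f(xs^\tau)=\chi_S(s)f(x)
\end{equation}
for all $s\in S$. Then $f(x^\tau)=f(x)$.
\end{thm}

For tempered $f$ this is \cite[Theorem 1.4]{JSZ}, and it is remarked there,
without proof, that temperedness is unnecessary. (For split $\BD$ that paper
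uses the transpose $x^t$. This gives an equivalent statement, because
$x^\tau=jx^tj^{-1}$, where $j=\diag(J,J,J)\in S$ with
$J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and
$\chi_S(j)=1$.)

The proof in \cite{JSZ} divides $\GL_6$ into twenty one parabolic double
cosets. Seventeen are removed by Shalika's transversality argument \cite{Sh}.
The other four are studied by means of slices and filtrations, whose strata
are shown to be metrically proper or unipotently $\chi$-incompatible. This
leaves two smaller problems, on $\GL_2\times\GL_2$ and $\GL_3\times\GL_1$,
which are solved with the oscillator representation and the Fourier transform.
We know of no other proof of Theorem \ref{A}. The same scheme underlies
\cite{JLX} and the recent work of Ge, Mukherjee and Zhai \cite{GMZ} on the
unitary analogue.

We replace the whole analysis of the boundary by one statement, which involves
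neither the reductive part of $S$ nor $\tau$-invariance. Let $\delta_k(x)$ be
the lower right $k\times k$ minor of $x\in\GL_6(\C)$. The open Bruhat cell is
\[
 \Omega=N\cdot(\BD^\times)^3\cdot N^\tau
       =\{x\in G\mid \delta_2(x)\,\delta_4(x)\ne0\}.
\]

\begin{thm}\label{C}
Let $f$ be a generalized function on $G$ which is an eigenvector of $\Delta$
and satisfies \eqref{equiv} for all $s\in N$. If $f$ vanishes on $\Omega$,
then $f=0$.
\end{thm}

The proof of Theorem \ref{B} has three steps, each of which treats the three
algebras $\BD$ together.

\medskip\noindent
(a) The Casimir equation yields rules which turn polynomials vanishing on the
support of $f$ into further such polynomials. These rules are Shalika's
transversality and the metrical properness of \cite{JSZ}, restated for
functions instead of submanifolds.

\medskip\noindent
(b) Starting from $\delta_2$, the rules produce polynomials with no common zero
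on $G$. A symmetry does the same for $\delta_4$, and Theorem \ref{C} follows.
The key observation is that a minor differentiated along a left invariant
vector field is still semi-invariant under left translations by the Levi
subgroup. Shalika's argument can therefore be applied to it a second time, from
the other side.

\medskip\noindent
(c) On $\Omega$ the problem concerns conjugation invariant generalized
functions on $\BD^\times\times\BD^\times$, as in \cite{JSZ}. The required
symmetry is deduced there from a theorem of Przebinda \cite[Theorem C.7]{Prz}.
We prove it directly, by induction on the degree of a polynomial.

\medskip
Theorem \ref{C} is an analogue, for the parabolic subgroup of type $(2,2,2)$,
of the vanishing theorems of Shalika \cite{Sh} and Aizenbud-Gourevitch
\cite{AG} for maximal unipotent subgroups. The induction in step (c) is
modelled on Howe's use of lowest degrees in the Fock model \cite{Ho}, and it
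uses the moment map of Kempf and Ness \cite{KN}. An ideal generated by a moment
map also appears in Ge's recent work on invariant distributions \cite{Ge}.

The paper is organized as follows. Sections \ref{gen} and \ref{rules} contain
step (a), Sections \ref{small} and \ref{hyp} contain step (b), and Section
\ref{tri} contains step (c). Theorems \ref{C} and \ref{B} are proved in Section
\ref{pfB}, and Theorem \ref{A} in Section \ref{pfA}. Besides elementary
distribution theory, we quote only the first fundamental theorem of invariant
theory, the Gelfand-Kazhdan criterion, and Harish-Chandra's theory of
characters.

\section{Generalities}\label{gen}

Functions and vector fields are complex valued. Let $f$ be a generalized
function on a manifold $M$. Let $I$ be an ideal of $C^\infty(M)$ whose elements
vanish on $\supp f$. A compactly supported distribution of order at most $n$
annihilates every function which vanishes on its support together with all
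derivatives of order at most $n$ \cite[Theorem 2.3.3]{Hor}. Hence each point of
$M$ has a neighborhood on which $I^kf=0$ for some $k$.

\begin{lem}\label{support}
Let $\phi\in I$.
\begin{itemize}
\item[(a)] Let $X$ be a vector field, and let $D$ be a polynomial, with
constant coefficients, in vector fields which preserve $I$. If $Xf=Df$, then
$X\phi$ vanishes on $\supp f$.
\item[(b)] Let $D$ be a differential operator of order at most two. If $Df=0$,
then the function $[\phi,[\phi,D]]$ vanishes on $\supp f$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $x\in\supp f$ and work with germs at $x$. A smooth function which
annihilates a nonzero germ must vanish at $x$.

(a) Let $k\ge1$ be minimal with $I^kf=0$. By the Leibniz rule, a vector field
preserving $I$ preserves the space of germs annihilated by $I^k$. Thus
$I^kXf=I^kDf=0$, and so
\[
 (Xh)f=X(hf)-hXf=0\qquad\text{for all }h\in I^k.
\]
Since $I^{k-1}f\neq0$, there is a smallest $j\in\{0,\dots,k-1\}$ such that
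$f_0=\phi^{k-1-j}hf$ is nonzero for some $h\in I^j$. Then
\[
 0=X(\phi^{k-j}h)\cdot f=(k-j)(X\phi)f_0+\phi^{k-j}(Xh)f.
\]
If $j=0$, the last term vanishes because $\phi^kf=0$. If $j\ge1$, it vanishes
by the minimality of $j$, because $Xh\in I^{j-1}$. Therefore $(X\phi)f_0=0$.

(b) Let $k\ge1$ be minimal with $\phi^kf=0$. Apply the identity
\[
 \phi^{k+1}D=D\phi^{k+1}+(k+1)[\phi,D]\phi^k
   +\tbinom{k+1}{2}[\phi,[\phi,D]]\phi^{k-1}
\]
to $f$. It shows that $[\phi,[\phi,D]]$ annihilates the nonzero germ
$\phi^{k-1}f$.
\end{proof}

\section{Polynomials vanishing on the support}\label{rules}

By a polynomial on $G$ we mean a complex polynomial in the $36$ entries of
$x\in\GL_6(\C)$. For $Y\in\gl_6(\C)$, let $R_Y$ be the left invariant and $L_Y$
the right invariant vector field on $G$ which act on these entries by
\[
 R_Yx=xY,\qquad L_Yx=Yx.
\]
If $\K=\R$, this uses that $\gl_6(\C)$ is the complexified Lie algebra of $G$.
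If $\K=\C$, we take the holomorphic vector fields. With $e_{ij}$ the matrix
units, put
\[
 \Delta_0=\sum_{i,j=1}^6R_{e_{ij}}R_{e_{ji}}=\sum_{i,j=1}^6L_{e_{ij}}L_{e_{ji}}.
\]
Then $\Delta=\Delta_0$ if $\K=\R$. If $\K=\C$, then
$\Delta=2(\Delta_0+\Delta_0')$, where $\Delta_0'$ is the complex conjugate of
$\Delta_0$. It is a polynomial in antiholomorphic vector fields, and these
annihilate all polynomials on $G$.

Write $\gl_6(\C)=\fn\oplus\fl\oplus\fn^t$ for the decomposition into block
upper triangular, block diagonal and block lower triangular parts, with
$2\times2$ blocks. Put
\[
 E=\begin{bmatrix}0&1&0\\0&0&1\\0&0&0\end{bmatrix},\qquad
 w=\begin{bmatrix}0&0&1\\0&1&0\\1&0&0\end{bmatrix},\qquad
 R=R_E,\qquad L=L_{E^t}.
\]

\begin{dfn}
For an open subset $U$ of $G$, let $\CW(U)$ be the set of generalized functions
$f$ on $U$ such that, for some $\lambda\in\C$ and $\kappa\in\C^\times$, one has
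$\Delta f=\lambda f$ and
\begin{equation}\label{whit}
 R_Yf=\kappa\tr(EY)f\quad(Y\in\fn^t),\qquad
 L_Yf=\kappa\tr(E^tY)f\quad(Y\in\fn).
\end{equation}
\end{dfn}

An eigenvector of $\Delta$ which satisfies \eqref{equiv} for all $s\in N$
belongs to $\CW(G)$. Indeed \eqref{whit} is the derivative of \eqref{equiv},
with $\kappa=\frac{\partial\psi}{\partial t}(0)$ (the holomorphic derivative if
$\K=\C$), and $\kappa\ne0$ because $\psi$ is nontrivial and unitary.

The sets $\CW(U)$ are compatible with restriction to open subsets. They are
also compatible with pulling back by the two anti-involutions
\[
 x\mapsto x^\tau\qquad\text{and}\qquad x\mapsto wx^{-1}w.
\]
Both preserve $\Delta$ and interchange the two conditions in \eqref{whit}, the
second one replacing $\kappa$ by $-\kappa$.

\begin{prp}\label{three}
Let $f\in\CW(U)$, and let $\CV$ be a space of polynomials which vanish on
$\supp f$. Let $\phi\in\CV$.
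\begin{itemize}
\item[(a)] If $R_Y\CV\subset\CV$ for all $Y\in\fl$, then $R\phi$ vanishes on
$\supp f$.
\item[(b)] If $L_Y\CV\subset\CV$ for all $Y\in\fl$, then $L\phi$ vanishes on
$\supp f$.
\item[(c)] The polynomial $\sum_{i,j}(R_{e_{ij}}\phi)(R_{e_{ji}}\phi)$ vanishes
on $\supp f$.
\end{itemize}
\end{prp}

\begin{proof}
We have $\Delta_0=2\sum_{e_{ij}\in\fn}R_{e_{ij}}R_{e_{ji}}+D_0$, where $D_0$ is
a polynomial in the $R_Y$ with $Y\in\fl$. By \eqref{whit},
\[
 \Delta_0f=2\kappa Rf+D_0f.
\]
The eigenvalue equation therefore reads $Rf=Df$, where $D$ is a polynomial in
the $R_Y$ with $Y\in\fl$ and, if $\K=\C$, in antiholomorphic vector fields.
Under the hypothesis of (a), all these vector fields preserve the ideal
$I=C^\infty(U)\CV$. So (a) follows from Lemma \ref{support}(a). The proof of
(b) is the same, with $\Delta_0$ expressed through the $L_Y$. Finally
$[\phi,[\phi,\Delta-\lambda]]$ is a nonzero constant multiple of the polynomial
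in (c), and Lemma \ref{support}(b) applies.
\end{proof}

\section{Small subsets of $\GL_6$}\label{small}

In this section and the next, we name five of the $2\times2$ blocks of $x$:
\[
 x=\begin{bmatrix}*&*&*\\ *&d&c\\u&b&a\end{bmatrix}.
\]
Regarded as matrices of polynomials, they satisfy
\[
 Ra=b,\quad Rb=u,\quad Ru=0,\qquad La=c,\quad Lb=d.
\]
The conjugate $\bar p=\tr(p)-p$ of $p\in\gl_2(\C)$ is its adjugate matrix. Thus
\[
 \overline{pq}=\bar q\,\bar p,\qquad \bar pp=\det p,\qquad
 \bar pq+\bar qp=\tr(\bar pq).
\]
Consider the following closed subsets of $G$, ranks being taken over $\C$:
\[
 Z=\{x\mid\rank\begin{bmatrix}b&a\end{bmatrix}\le1\},\qquad
 Z^\tau=\Bigl\{x\Bigm|\rank\begin{bmatrix}c\\a\end{bmatrix}\le1\Bigr\}.
\]

\begin{prp}\label{psmall}
If $f\in\CW(U)$ is supported in $Z\cup Z^\tau$, then $f=0$.
\end{prp}

\begin{proof}
First suppose that $f$ is supported in $Z$. For $p,q\in\{a,b,u\}$, the entries
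of $\bar pq$ are, up to sign, the minors formed by a column of $p$ and a column
of $q$. Their span is stable under $R_Y$ for all $Y\in\fl$. By assumption
$\bar aa$, $\bar ab$ and $\bar bb$ vanish on $\supp f$. Since
\[
 R(\bar ab)=\bar bb+\bar au,\qquad R(\bar au)=\bar bu,\qquad
 R(\bar bu)=\bar uu,
\]
three applications of Proposition \ref{three}(a) show that $\bar au$, $\bar bu$
and $\bar uu$ vanish there as well. Hence the last two rows of any
$x\in\supp f$ are linearly dependent. As $x$ is invertible, $\supp f$ is empty.

In general, this case shows that $f$ vanishes on $U\setminus Z^\tau$. Then
$f(x^\tau)$ is supported in $Z$, and so it is zero.
\end{proof}

\section{A hypersurface of $\GL_6$}\label{hyp}

\begin{prp}\label{phyp}
If $f\in\CW(U)$ and $\delta_2=\det a$ vanishes on $\supp f$, then $f=0$.
\end{prp}

Put $m=\bar ad+\bar cb$. The proposition follows from Proposition \ref{psmall}
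and the next two lemmas.

\begin{lem}
Let $f$ be as in Proposition \ref{phyp}. At every point of $\supp f$,
\begin{equation}\label{five}
 \det a=\tr(\bar ab)=\tr(\bar ac)=\tr m=\tr(m^2)=0.
\end{equation}
\end{lem}

\begin{proof}
The line spanned by $\det a=\frac12\tr(\bar aa)$ is stable under $R_Y$ and
$L_Y$ for all $Y\in\fl$. By Proposition \ref{three}(a) and (b), the polynomials
\[
 R\det a=\tr(\bar ab)\qquad\text{and}\qquad L\det a=\tr(\bar ac)
\]
vanish on $\supp f$. Since $R$ commutes with every $L_Y$, the line spanned by
$R\det a$ is still stable under $L_Y$ for $Y\in\fl$. By Proposition
\ref{three}(b) again,
\[
 \phi=L\tr(\bar ab)=\tr(\bar cb+\bar ad)=\tr m
\]
vanishes on $\supp f$.

The derivative of $\phi$ at $x$ in a direction $\dot x$ is $\tr(B\dot x)$,
where
\[
 B=\begin{bmatrix}0&0&0\\0&\bar a&\bar c\\0&\bar b&\bar d\end{bmatrix},
 \qquad\text{so that}\qquad
 Bx=\begin{bmatrix}0&0&0\\ *&m&\tr(\bar ac)\\ *&\tr(\bar bd)&\bar m\end{bmatrix}.
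\]
Thus $R_Y\phi=\tr(BxY)$, and
\[
 \sum_{i,j}(R_{e_{ij}}\phi)(R_{e_{ji}}\phi)=\tr\bigl((Bx)^2\bigr)
 =2\tr(m^2)+4\tr(\bar ac)\tr(\bar bd).
\]
By Proposition \ref{three}(c), $\tr(m^2)$ vanishes on $\supp f$.
\end{proof}

\begin{lem}
If $a,b,c,d\in\gl_2(\C)$ satisfy \eqref{five}, then
$\begin{bmatrix}b&a\end{bmatrix}$ or
$\left[\begin{smallmatrix}c\\a\end{smallmatrix}\right]$ has rank at most one.
\end{lem}

\begin{proof}
The matrix $m$ is nilpotent. If $a=0$, then $\det c\det b=\det m=0$, and we are
done. Otherwise $a$ has rank one. Replacing each $p\in\{a,b,c,d\}$ by $gph$,
with $g,h\in\SL_2(\C)$, conjugates $\bar ab$, $\bar ac$ and $m$ by $h^{-1}$ and
preserves the two ranks. So we may assume that $a=\diag(0,1)$. Then
$\bar a=\diag(1,0)$, and \eqref{five} gives $b_{11}=c_{11}=0$. The second row of
$m$ is now $(0,\,-c_{21}b_{12})$, and nilpotence forces $c_{21}b_{12}=0$. If
$b_{12}=0$, the first row of $\begin{bmatrix}b&a\end{bmatrix}$ is zero. If
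$c_{21}=0$, the first column of
$\left[\begin{smallmatrix}c\\a\end{smallmatrix}\right]$ is zero.
\end{proof}

\section{The manifold $\BD^\times\times\BD^\times$}\label{tri}

\begin{prp}\label{ptri}
Let $F$ be a generalized function on $\BD^\times\times\BD^\times$ which is
invariant under simultaneous conjugation by $\BD^\times$. Then
$F(\bar y,\bar z)=F(y,z)$.
\end{prp}

Let $\BD_0$ be the trace zero part of $\BD$. Let
$K=\{g\in\BD\mid gg^\dagger=1\}$, which is $\mathrm O(2)$, $\mathrm U(2)$ or
$\mathrm{SU}(2)$. Fix a basis $\{Y_i\}$ of the real vector space
$\{Y\in\BD\mid Y^\dagger=Y\}$ which is orthonormal for the trace form. For
$(y,z)\in\BD_0^2$, put
\[
 r=\tr(yy^\dagger+zz^\dagger),\qquad \mu=[y,y^\dagger]+[z,z^\dagger],\qquad
 \mu_i=\tr(Y_i\mu).
\]
Then $\mu=\sum_i\mu_iY_i$. In this section, polynomials are complex valued
polynomial functions on the real vector space $\BD_0^2$.

\begin{lem}\label{odd}
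Every $K$-invariant homogeneous polynomial of odd degree lies in the ideal
generated by the $\mu_i$.
\end{lem}

\begin{proof}
By the first fundamental theorem \cite[Theorems 1.3 and 7.1]{Pro}, the
conjugation invariants of a tuple of matrices are generated by the traces of
words in these matrices for $\GL_2(\C)$, and in these matrices and their
transposes for $\mathrm O_2(\C)$. After complexification, this says that the
$K$-invariant polynomials are generated by the traces of words in
$y,y^\dagger,z,z^\dagger$. It therefore suffices to treat the trace of a word
of odd length.

Words of length one have trace zero. For $2\times2$ matrices $u_1,u_2,u_3$ of
trace zero, the form $\tr(u_1u_2u_3)$ is alternating, and
\[
 2u_1u_2u_3=\tr(u_1u_2u_3)+\tr(u_2u_3)u_1-\tr(u_1u_3)u_2+\tr(u_1u_2)u_3.
\]
By induction on the length, this identity reduces us to words consisting of
three distinct letters. Up to the factor $\pm\frac12$, their traces are
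\[
 \tr(y[z,z^\dagger]),\quad \tr(y^\dagger[z,z^\dagger]),\quad
 \tr(z[y,y^\dagger]),\quad \tr(z^\dagger[y,y^\dagger]).
\]
These are equal to $\tr(y\mu)$, $\tr(y^\dagger\mu)$, $\tr(z\mu)$ and
$\tr(z^\dagger\mu)$, which lie in the ideal.
\end{proof}

\begin{lem}\label{even}
Every odd distribution $T$ on $\BD_0^2$ which is invariant under conjugation by
$\BD^\times$ is zero.
\end{lem}

\begin{proof}
Let $\xi_i$ be the linear vector field $([Y_i,y],[Y_i,z])$. Then
$\xi_ir=2\mu_i$, and invariance gives $T(\xi_i\varphi)=0$ for every test
function $\varphi$. We claim that
\[
 T(p\cdot h(r))=0
\]
for every homogeneous polynomial $p$ and every $h\in C^\infty(\R)$ which
vanishes near $+\infty$. Note that $h(r)$ has compact support, since $r$ is
positive definite.

We use induction on $n=\deg p$. Since $T$ is odd and $K$-invariant, we may
assume that $n$ is odd and, by averaging, that $p$ is $K$-invariant. By Lemma
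\ref{odd}, $p=\sum_i\mu_ip_i$ with $p_i$ homogeneous of degree $n-2$ (so $p=0$
if $n=1$). Put $h_1(t)=-\int_t^\infty h$. Then
\[
 2p\,h(r)=\sum_i\xi_i\bigl(p_i\,h_1(r)\bigr)-\sum_i(\xi_ip_i)\,h_1(r).
\]
The distribution $T$ annihilates the first sum by invariance, and the second by
the induction hypothesis. This proves the claim.

Given a test function $\varphi$, choose $h$ such that $h(r)=1$ on its support.
Approximating $\varphi$ by polynomials, uniformly with all derivatives on
compact sets, we get $T(\varphi)=T(\varphi\,h(r))=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ptri}]
The difference $F^-=F(y,z)-F(\bar y,\bar z)$ is again conjugation invariant.
For $\beta\in C_c^\infty(\K^\times\times\K^\times)$, extend
$\beta(\det y,\det z)F^-$ by zero to $\BD^2=\K^2\times\BD_0^2$. We view it as a
distribution by means of the Lebesgue measure, which is conjugation invariant.
The map $(y,z)\mapsto(\bar y,\bar z)$ acts as $1$ on $\K^2$ and as $-1$ on
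$\BD_0^2$. Pairing with a test function on $\K^2$ therefore gives an odd
invariant distribution on $\BD_0^2$, which is zero by Lemma \ref{even}. As
$\beta$ and the test function are arbitrary, $F^-=0$.
\end{proof}

\section{Proof of Theorems \ref{C} and \ref{B}}\label{pfB}

\begin{proof}[Proof of Theorem \ref{C}]
We have $f\in\CW(G)$. On the open set where $\delta_4\ne0$, the polynomial
$\delta_2$ vanishes on $\supp f$, so $f$ is zero there by Proposition
\ref{phyp}. Thus $\delta_4$ vanishes on $\supp f$. By Jacobi's formula for
complementary minors,
\[
 \delta_4(wx^{-1}w)=\delta_2(x)/\det x.
\]
Hence $\delta_2$ vanishes on the support of $f(wx^{-1}w)\in\CW(G)$. A second
application of Proposition \ref{phyp} gives $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The map
\[
 \rho:S\times(\BD^\times)^2\times S\to\Omega,\qquad
 (s,y,z,s')\mapsto s\,\diag(y,z,1)\,s'^\tau
\]
is a surjective submersion, so pulling back by $\rho$ is injective. By
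\eqref{equiv} and the uniqueness of Haar measure,
$\rho^*f=\chi_S\otimes F\otimes\chi_S$ for a generalized function $F$ on
$(\BD^\times)^2$. Embed $\BD^\times$ diagonally in $S$. For $g\in\BD^\times$,
\begin{align*}
 \rho(sg^{-1},gyg^{-1},gzg^{-1},s'\bar g)&=\rho(s,y,z,s'),\\
 \rho(s',\bar y,\bar z,s)&=\rho(s,y,z,s')^\tau.
\end{align*}
Since $\chi_S(\bar g)=\chi_S(g)$, the first identity shows that $F$ is
conjugation invariant. The second identity and Proposition \ref{ptri} then show
that $f(x)-f(x^\tau)$ vanishes on $\Omega$. This difference satisfies
\eqref{equiv}, and it is an eigenvector of $\Delta$ because $\tau$ preserves
$\Delta$. It is zero by Theorem \ref{C}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{pfA}

This last step is standard, and we argue as in \cite[Section 10]{JSZ}. We use
the Gelfand-Kazhdan criterion in the following form.

\begin{prp}[{\cite[Theorem 2.3]{SZ}}]\label{GK}
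Let $S_1,S_2$ be closed subgroups of a real reductive group $G$, with
continuous characters $\chi_1,\chi_2$, and let $\tau$ be a continuous
anti-automorphism of $G$. Suppose that $f(x^\tau)=f(x)$ for every tempered
generalized function $f$ on $G$ which is an eigenvector of all bi-invariant
differential operators and satisfies
\[
 f(s_1xs_2)=\chi_1(s_1)\chi_2(s_2)^{-1}f(x),\qquad s_1\in S_1,\ s_2\in S_2.
\]
Then every irreducible Casselman-Wallach representation $V$ of $G$, with
contragredient $V^\vee$, satisfies
\[
 \dim\Hom_{S_1}(V,\C_{\chi_1})\cdot\dim\Hom_{S_2}(V^\vee,\C_{\chi_2})\le1.
\]
\end{prp}

Take $S_1=S$, $\chi_1=\chi_S$, $S_2=S^\tau$ and $\chi_2(s^\tau)=\chi_S(s)^{-1}$.
The hypothesis of Proposition \ref{GK} holds by Theorem \ref{B}.

By Harish-Chandra's theorems, an irreducible Casselman-Wallach representation
$(\pi,V)$ is determined by its character, which is a locally integrable class
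function (see \cite[Chapter 8]{Wa}). A regular semisimple element $x\in G$ is
conjugate in $G$ to $x^\tau$, since the two have the same reduced
characteristic polynomial. Hence $V^\vee$ is isomorphic to the representation
$x\mapsto\pi((x^\tau)^{-1})$ on the space $V$. In this realization
\[
 \Hom_{S_2}(V^\vee,\C_{\chi_2})=\Hom_S(V,\C_{\chi_S}).
\]
Proposition \ref{GK} now gives $\bigl(\dim\Hom_S(V,\C_{\chi_S})\bigr)^2\le1$,
which proves Theorem \ref{A}. \qed

\end{document}
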